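\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\p}{\partial}
\newcommand{\op}{\overline\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{An inverse problem for general nonlinear elastic materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the constitutive law of an inhomogeneous, nonlinearly elastic body in $\R^3$ from static displacements and tractions on its boundary. The linear part of the law is isotropic, and the nonlinear part is arbitrary. Starting from the recent uniqueness theorem for the Lam\'e moduli, we show that the measurements determine the elastic constants of every order at every point. In particular, they determine any isotropic stored energy that is real analytic in the deformation gradient. We prove a similar result for non-Newtonian fluids.

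The proof combines higher order linearization with a graded calculus for products of complex geometric optics solutions. The calculus shows that tensor products of three gradients of solutions to the Lam\'e or Stokes system, with arbitrary smooth coefficients, span a dense subspace.
\end{abstract}

\maketitle
\tableofcontents

\section{The equilibrium equation for a general constitutive law}

Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary and exterior unit normal $\nu$. We regard $\Omega$ as an elastic body. A displacement $u:\ol\Omega\to\R^3$ with boundary value $f$ is in equilibrium if
\begin{equation}\label{eq:elast}
 \dv P(x,\nabla u)=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\p\Omega.
\end{equation}
Here $(\nabla u)_{ij}=\p_ju_i$, the divergence acts on rows, and $P$ is the first Piola--Kirchhoff stress. The function $P$ is the constitutive law of the body, and it is the unknown of our inverse problem.

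Fix a connected open neighborhood $\mathcal U$ of $0$ in $\R^{3\times3}$. We call $P\in C^\infty(\ol\Omega\times\mathcal U;\R^{3\times3})$ \emph{admissible} if
\begin{equation}\label{eq:adm}
 P(x,H)=\mathbf C(x)H+O(|H|^2),\qquad \mathbf CH=\lambda(\tr H)I+\mu(H+H^T),
\end{equation}
where the Lam\'e moduli $\lambda(x)$ and $\mu(x)$ satisfy
\begin{equation}\label{eq:pos}
 \mu>0,\qquad 3\lambda+2\mu>0\quad\text{on }\ol\Omega.
\end{equation}
The terms of order two and higher may be anisotropic, and they need not come from a stored energy. For small $f$ the problem \eqref{eq:elast} has a unique small solution $u_f$, see Proposition \ref{prop:wp}. The \emph{Dirichlet-to-Neumann map} (DN map) sends the displacement to the traction:
\[
 \Lambda_Pf=P(x,\nabla u_f)\nu|_{\p\Omega},\qquad
 f\in U_\delta=\{f:\|f\|_{C^{2,1/2}(\p\Omega;\R^3)}<\delta\}.
\]
The Calder\'on problem of nonlinear elasticity asks whether $\Lambda_P$ determines $P$. Our main result is the following.

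\begin{theorem}\label{thm:main}
Let $P_1$ and $P_2$ be admissible, and suppose that $\Lambda_{P_1}=\Lambda_{P_2}$ on $U_\delta$ for some $\delta>0$. Then
\begin{equation}\label{eq:concl}
 D_H^mP_1(x,0)=D_H^mP_2(x,0)\quad\text{for all }x\in\ol\Omega\text{ and }m\geq1.
\end{equation}
If $P_1(x,\cdot)$ and $P_2(x,\cdot)$ are real analytic for each $x$, then $P_1=P_2$ on $\ol\Omega\times\mathcal U$.
\end{theorem}

No analyticity or smallness is required in the variable $x$. The case $m=1$ of \eqref{eq:concl} is the linear inverse problem. We quote it from the recent preprint \cite{OAI}, see Theorem \ref{thm:linear}. Our contribution is the case $m\geq2$, whose proof is independent of \cite{OAI} once the Lam\'e moduli agree. For laws that are only smooth in $H$ we obtain the Taylor series at $H=0$, and we make no claim beyond that.

\begin{corollary}[Isotropic hyperelastic bodies]\label{cor:hyper}
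Let $W_1(x,F)$ and $W_2(x,F)$ be frame indifferent, isotropic stored energies that are smooth on $\ol\Omega\times\{\det F>0\}$ and real analytic in $F$. Suppose that $W_j$ and $\p_FW_j$ vanish at $F=I$, and that the Lam\'e moduli satisfy \eqref{eq:pos}. If the laws $P_j(x,H)=\p_FW_j(x,I+H)$ have the same DN map on some $U_\delta$, then $W_1=W_2$.
\end{corollary}

The method also applies to the steady flow of an incompressible fluid,
\begin{equation}\label{eq:fluid}
 \dv\big(S(x,\nabla u)-u\otimes u-pI\big)=0,\qquad \dv u=0,\qquad u|_{\p\Omega}=f.
\end{equation}
The viscous stress $S(x,H)$ is defined for $x\in\ol\Omega$ and for $H$ in a connected open neighborhood of $0$ in the trace free matrices. We assume that $S$ is smooth, has trace free values, and satisfies $S(x,H)=\mu(x)(H+H^T)+O(|H|^2)$ with $\mu>0$. For small $f$ with $\int_{\p\Omega}f\cdot\nu=0$ we set $\Lambda_Sf=(S(x,\nabla u)-pI)\nu|_{\p\Omega}$, modulo constant multiples of $\nu$.

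\begin{theorem}\label{thm:fluid}
Let $S_1$ and $S_2$ be as above, with the same function $\mu$. If $\Lambda_{S_1}=\Lambda_{S_2}$ for small data, then $D_H^mS_1(x,0)=D_H^mS_2(x,0)$ for all $x$ and $m$. If both laws are real analytic in $H$, then $S_1=S_2$.
\end{theorem}

The recovery of $\mu$ itself is the subject of \cite{HLW}.

Both theorems rest on a density result for the linearized equations. We treat them together by writing
\begin{equation}\label{eq:lin}
 \mathcal Lv+\nabla\pi=0,\qquad \dv v=\gamma\pi,
\end{equation}
where
\[
 \mathcal Lv=\dv\big(\mu(\nabla v+\nabla v^T)\big)-2\nabla(\mu\dv v).
\]
For $\gamma=(\lambda+2\mu)^{-1}$ this is the Lam\'e system $\dv(\mathbf C\nabla v)=0$. For $\gamma=0$ it is the Stokes system. Let $\mathcal V$ be the space of all $v\in C^\infty(\ol\Omega;\C^3)$ that solve \eqref{eq:lin} with some smooth $\pi$.

\begin{theorem}\label{thm:density}
Let $\mu,\gamma\in C^\infty(\ol\Omega)$ with $\mu>0$. Assume either that $\gamma>0$ and $\M=\C^{3\times3}$, or that $\gamma\equiv0$ and $\M$ is the space of trace free complex matrices. Then for every $m\geq3$ the products
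\[
 \nabla v^1\otimes\dots\otimes\nabla v^m,\qquad v^1,\dots,v^m\in\mathcal V,
\]
span a dense subspace of $C(\ol\Omega;\M^{\otimes m})$.
\end{theorem}

Three factors are necessary. Indeed, Stokes' theorem gives $\int_\Omega d\chi\wedge dv^1_i\wedge dv^2_j=0$ for all $\chi\in C_c^\infty(\Omega)$, so the statement is false for $m=2$.

\subsection{Sketch of the proof of the main theorem}
We follow the strategy that C\^arstea, Lassas, Liimatainen and Tzou \cite{CLLT} used for the minimal surface equation. Higher order linearization produces an integral identity in which an unknown tensor is paired with gradients of solutions to the linearized equation. One inserts complex geometric optics solutions (CGOs) whose exponential growths cancel. The many resulting terms are then sorted by a notion of degree. In our problem the second linearization gives
\begin{equation}\label{eq:sketch}
 \int_\Omega Q(\nabla v^1,\nabla v^2,\nabla v^3)=0,\qquad v^1,v^2,v^3\in\mathcal V.
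\end{equation}

The difficulty is that the leading terms of the CGOs see little of $Q$. For a CGO with exponent $x\cdot\zeta$, where $\zeta\cdot\zeta=0$, the largest part of the gradient is a multiple of $\zeta\otimes\zeta$. Three null vectors in $\C^3$ with sum zero are parallel, and every isotropic trilinear form vanishes on $(\zeta\otimes\zeta,\zeta\otimes\zeta,\zeta\otimes\zeta)$. The isotropic constants therefore appear only three powers of $|\zeta|$ below the leading order, where correction terms contribute. In \cite{CLLT} the degree count shows that correction terms are negligible. Here we need a count that keeps them.

We obtain it by assigning the degrees $0,1,2$ to the vectors of a null frame of $\C^3$ and rescaling each vector by its own power of a small parameter $h$. The rescaling is a multiple of a complex rotation, so it preserves the form of the isotropic system. It is a complex version of the scaling in Penrose's plane wave limit \cite{Pen}. In the limit $h\to0$ the system becomes a Cauchy--Riemann system, and all nine components of the gradient survive.

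We then use three nearly parallel null vectors, whose sum is independent of $h$ but is not zero. The freedom in this sum lets us invert a Fourier transform in \eqref{eq:sketch}. The lowest graded component of $Q$ turns out to solve a Cauchy--Riemann system of finite order. Since it has compact support, it vanishes. Thirteen such steps give $Q=0$.

\subsection{Previous literature}
Linearization of a nonlinear DN map goes back to Isakov \cite{Isa}. The higher order method was introduced for wave equations in \cite{KLU}, and for elliptic equations in \cite{FO,LLLS}. Scalar isotropic conductivities that depend analytically on the gradient were recovered in \cite{CFKKU}.

The result closest to Theorem \ref{thm:density} is due to C\^arstea and Feizmohammadi \cite{CF2}, see also \cite{CF1}. They studied the density of tensor products of three or more gradients of harmonic functions, using Gaussian quasimodes concentrated near planes. Their applications are to quasilinear equations and systems whose linear part is the Laplacian. The system \eqref{eq:lin} has variable coefficients and is coupled in its principal part.

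\subsubsection{Inverse problems in elasticity}
For the static linear problem in $\R^3$, Nakamura and Uhlmann \cite{NU} and Eskin and Ralston \cite{ER} proved uniqueness when $\mu$ is close to a constant. This restriction is removed in \cite{OAI}.

For the static nonlinear problem, Nakamura and Sun \cite{NS} considered St.~Venant--Kirchhoff materials, whose law is fixed by the Lam\'e moduli. Johansson and Kian \cite{JK} recently used pointwise boundary measurements to recover nonlinear elastic tensors that depend on displacement and strain, but not on position. For the time dependent problem, position dependent quadratic terms are recovered from interacting waves in \cite{dHUW,UZ}, under geometric conditions on the wave speeds. That mechanism is absent in equilibrium. We know of no earlier result that recovers independent, position dependent nonlinear elastic constants of a general smooth isotropic body from static boundary data.

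\subsection{Relation to the mechanics of solids}
For a frame indifferent hyperelastic body, the case $m=2$ of Theorem \ref{thm:main} recovers the third order elastic constants. There are $56$ of them in general. In an isotropic body they reduce to the three Murnaghan moduli. Corollary \ref{cor:hyper} covers the compressible neo-Hookean, Mooney--Rivlin and Ogden energies (see \cite{Cia}) with smoothly varying parameters. One need not know in advance which model describes the body.

\subsection{Organization of the paper}
Section \ref{sec:prelim} derives the integral identities. Section \ref{sec:cgo} constructs the CGOs and their calculus. In Section \ref{sec:asym} we analyze \eqref{eq:sketch} and prove Theorem \ref{thm:density}. The uniqueness results are proved in Section \ref{sec:proof}. Two auxiliary lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

All dot products are complex bilinear. For matrices we write $X:X'=\sum_{i,j}X_{ij}X'_{ij}$.

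\subsection{Local well posedness}
\begin{proposition}\label{prop:wp}
Let $P$ be admissible. There are $\delta>0$ and a neighborhood of $0$ in $C^{2,1/2}(\ol\Omega;\R^3)$ in which \eqref{eq:elast} has exactly one solution $u_f$ for each $f\in U_\delta$. The map $f\mapsto u_f$ is smooth.
\end{proposition}

\begin{proof}
The map $u\mapsto(\dv P(x,\nabla u),u|_{\p\Omega})$ is smooth near $0$ from $C^{2,1/2}(\ol\Omega)$ to $C^{0,1/2}(\ol\Omega)\times C^{2,1/2}(\p\Omega)$. Its derivative at $0$ is the Dirichlet problem for the Lam\'e system. By \eqref{eq:pos} and Korn's inequality,
\begin{equation}\label{eq:korn}
 \|z\|_{H^1}^2\leq C\int_\Omega\mathbf C\nabla z:\nabla z,\qquad z\in H_0^1(\Omega;\R^3).
\end{equation}
Together with Schauder theory \cite{ADN}, this shows that the derivative is an isomorphism. The inverse function theorem gives the claim.
\end{proof}

\subsection{Higher order linearization and integral identities}
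Let $f$ be smooth, and let $v\in\mathcal V$ be the solution of the Lam\'e system with boundary value $f$. Proposition \ref{prop:wp} gives
\begin{equation}\label{eq:first}
 u_{\eps f}=\eps v+O(\eps^2)\ \text{ in }C^2(\ol\Omega),\qquad
 \Lambda_P(\eps f)=\eps(\mathbf C\nabla v)\nu+O(\eps^2).
\end{equation}
At higher orders we only need the first term at which two laws can differ.

\begin{lemma}[Integral identity for the $m$th linearization]\label{lem:identity}
Let $P_1,P_2$ be as in Theorem \ref{thm:main}. Suppose that $P_1-P_2=O(|H|^m)$ for some $m\geq2$, and put $T(x)=D_H^m(P_1-P_2)(x,0)$. Then
\begin{equation}\label{eq:identity}
 \int_\Omega T(\nabla v^1,\dots,\nabla v^m):\nabla v^0\,dx=0
 \quad\text{for all }v^0,\dots,v^m\in\mathcal V.
\end{equation}
\end{lemma}

\begin{proof}
The two laws have the same $\mathbf C$. Let $v,v^0\in\mathcal V$ be real. Let $u_j$ solve \eqref{eq:elast} with the law $P_j$ and boundary value $\eps v|_{\p\Omega}$, and set
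\[
 z=u_1-u_2,\qquad \Sigma=P_1(x,\nabla u_1)-P_2(x,\nabla u_2).
\]
Then $z|_{\p\Omega}=0$, $\dv\Sigma=0$ and $\Sigma\nu|_{\p\Omega}=0$. Hence $\int_\Omega\Sigma:\nabla\psi=0$ for all $\psi\in C^1(\ol\Omega;\R^3)$. Adding and subtracting $P_2(x,\nabla u_1)$ and using \eqref{eq:first}, we find
\begin{equation}\label{eq:Sigma}
 \Sigma=\mathbf C\nabla z+\frac{\eps^m}{m!}T(\nabla v,\dots,\nabla v)
 +O(|\eps||\nabla z|)+O(|\eps|^{m+1})
\end{equation}
uniformly on $\ol\Omega$.

The choice $\psi=z$ and \eqref{eq:korn} give $\|z\|_{H^1}=O(|\eps|^m)$. Next take $\psi=v^0$. Since $\mathbf C$ is symmetric, $v^0\in\mathcal V$ and $z|_{\p\Omega}=0$, we have $\int_\Omega\mathbf C\nabla z:\nabla v^0=0$. Dividing by $\eps^m$ and letting $\eps\to0$ gives \eqref{eq:identity} with $v^1=\dots=v^m=v$. The general real case follows by polarization, because $T$ is symmetric. The complex case follows by multilinearity.
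\end{proof}

\section{Complex geometric optics solutions and their calculus}\label{sec:cgo}

In this section and the next, $\mu$ and $\gamma$ are as in Theorem \ref{thm:density}. Fix an open ball $B\supset\ol\Omega$. Extend $\mu$ and $\gamma$ smoothly to $\ol B$, keeping $\mu>0$ and keeping $\gamma>0$ or $\gamma\equiv0$.

We use the null frame
\[
 e_0=\tfrac1{\sqrt2}(1,\mathrm i,0),\qquad e_1=(0,0,1),\qquad e_2=\tfrac1{\sqrt2}(1,-\mathrm i,0),
\]
and its complex rotations
\begin{equation}\label{eq:frame}
 e_0(t)=e_0+te_1-\tfrac12t^2e_2,\qquad e_1(t)=e_1-te_2,\qquad e_2(t)=e_2,\qquad t\in\C.
\end{equation}
For every $t$, the product $e_i(t)\cdot e_j(t)$ equals $1$ if $i+j=2$ and $0$ otherwise. We write
\[
 \op=e_0\cdot\nabla,\qquad g'=\op g.
\]
Up to a constant factor, $\op$ is the Cauchy--Riemann operator in $x_1+\mathrm ix_2$.

\subsection{Construction of CGOs}
We need three preliminary facts. Part (a) of the first one is due to Eskin \cite{Esk}; see also \cite{ER2,NU2}.

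\begin{lemma}\label{lem:CR}
Let $A\in C^\infty(\ol B;\C^{d\times d})$.
\begin{enumerate}
\item[(a)] There is an everywhere invertible $\Phi\in C^\infty(\ol B;\C^{d\times d})$ with $\op\Phi=A\Phi$.
\item[(b)] The operator $\op-A$ maps $C^\infty(\ol B;\C^d)$ onto itself.
\item[(c)] If $Z$ is a distribution with compact support in $B$ and $\op Z=AZ$, then $Z=0$.
\end{enumerate}
\end{lemma}

To deduce (b) and (c), conjugate by $\Phi$, which reduces both to $A=0$. Then (b) follows by applying the Cauchy transform in $x_1+\mathrm ix_2$ to a compactly supported smooth extension of the right hand side. Part (c) follows by taking the Fourier transform.

The next two lemmas are proved in the appendix. The first is a standard consequence of a Carleman estimate with a convexified weight. The second is a variant of the reduction to a system of Laplace type used in \cite{ER}.

\begin{lemma}\label{lem:solv}
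Let $\mathcal P=J(x)(\Delta+\mathcal P_1)$, where $J$ is an invertible matrix and $\mathcal P_1$ is a first order matrix differential operator, both smooth on $\ol B$. For all $\zeta\in\C^3$ and $F\in L^2(B)$ there is $Z\in L^2(B)$ such that
\[
 \mathcal P(e^{x\cdot\zeta}Z)=e^{x\cdot\zeta}F\ \text{ in }B,\qquad \|Z\|_{L^2(B)}\leq C\|F\|_{L^2(B)}.
\]
The constant $C$ is independent of $\zeta$ and $F$.
\end{lemma}

\begin{lemma}\label{lem:pot}
For a vector field $w$ and a function $\varphi$, put
\begin{align*}
 \pi&=\mu\dv w-\nabla\mu\cdot(w+2\nabla\varphi),\\
 \mathcal R(w,\varphi)&=\mu\Delta w+(\nabla\mu\cdot\nabla)w-(\dv w+2\Delta\varphi)\nabla\mu-(\nabla^2\mu)(w+2\nabla\varphi),\\
 \mathcal S(w,\varphi)&=\Delta\varphi+\dv w-\gamma\pi.
\end{align*}
If $\mathcal R=0$ and $\mathcal S=0$, then $v=w+\nabla\varphi$ and $\pi$ solve \eqref{eq:lin}.
\end{lemma}

The second order part of $\mathcal P=(\mathcal R,\mathcal S)$ is $(\mu\Delta w-2\Delta\varphi\,\nabla\mu,\ \Delta\varphi)$. Thus Lemma \ref{lem:solv} applies to $\mathcal P$.

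We now introduce the rescaling. For $0<h<1$ define a matrix $\Gamma_h$ by
\[
 \Gamma_he_i=h^{i-2}e_i,\qquad i=0,1,2.
\]
Then
\begin{equation}\label{eq:conf}
 \Gamma_hX\cdot\Gamma_hX'=h^{-2}X\cdot X'\qquad\text{for }X,X'\in\C^3,
\end{equation}
and
\[
 \nabla_h:=\Gamma_h^{-1}\nabla=e_2\op+he_1(e_1\cdot\nabla)+h^2e_0(e_2\cdot\nabla).
\]
Fix $a\in\C\setminus\{0\}$ and $t\in\C$, and set
\[
 k=ae_0(t),\qquad \zeta=\Gamma_hk,\qquad \mathcal D_h=k+\nabla_h.
\]
We have $\zeta\cdot\zeta=0$, $|\zeta|=O(h^{-2})$ and $e^{-x\cdot\zeta}\nabla e^{x\cdot\zeta}=\Gamma_h\mathcal D_h$. We look for potentials of the form
\begin{equation}\label{eq:ansatz}
 w=e^{x\cdot\zeta}\Gamma_hW,\qquad \varphi=e^{x\cdot\zeta}\phi.
\end{equation}
Every term of $\mathcal R$ and $\mathcal S$ contains exactly one dot product. Hence \eqref{eq:conf} gives
\begin{equation}\label{eq:scaled}
 \mathcal R(w,\varphi)=h^{-2}e^{x\cdot\zeta}\Gamma_h\mathcal R_h(W,\phi),\qquad
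 \mathcal S(w,\varphi)=h^{-2}e^{x\cdot\zeta}\mathcal S_h(W,\phi).
\end{equation}
Here $\mathcal R_h$ and $\mathcal S_h$ are given by the formulas for $\mathcal R$ and $\mathcal S$, with $\nabla$ replaced by $\mathcal D_h$ when it acts on an unknown and by $\nabla_h$ when it acts on $\mu$. In particular, they are polynomials in $h$.

At $h=0$ we have $\mathcal D_0=k+e_2\op$, $\mathcal D_0\cdot\mathcal D_0=2a\op$ and $e_2\cdot\mathcal D_0=a$. Therefore
\begin{align*}
 \mathcal R_0&=2a\mu W'+a\mu'W-\big[\mu'(k\cdot W+e_2\cdot W'+4a\phi')+\mu''(e_2\cdot W+2a\phi)\big]e_2,\\
 \mathcal S_0&=2a\phi'+(1-\gamma\mu)(k\cdot W+e_2\cdot W')+\gamma\mu'(e_2\cdot W+2a\phi).
\end{align*}
The matrix multiplying $(W',\phi')$ in this system is invertible. Indeed, $e_2\cdot\mathcal R_0$ determines $e_2\cdot W'$, then $\mathcal S_0$ determines $\phi'$, and then $\mathcal R_0$ determines $W'$. By Lemma \ref{lem:CR}(b), the operator $(\mathcal R_0,\mathcal S_0)$ maps $C^\infty(\ol B;\C^4)$ onto itself.

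For the leading amplitude we take $W=se_1(t)+re_2$ with scalar functions $s$ and $r$. Then $e_2\cdot W=0$ and $k\cdot W=ar$. The equations $\mathcal R_0=0$ and $\mathcal S_0=0$ become
\begin{equation}\label{eq:transport}
 \phi'=cr-\gamma\mu'\phi,\qquad 2\mu s'=-\mu's,\qquad \mu r'=2\mu'\phi'+\mu''\phi,
\end{equation}
where $c=(\gamma\mu-1)/2$. We write this system as
\[
 \op Y=AY,\qquad Y=(Y_0,Y_1,Y_2)=(\phi,s,r).
\]
The smooth matrix $A$ does not depend on $a$ or $t$. Finally, put $E_{ij}(t)=e_i(t)\otimes e_j(t)$.

\begin{proposition}\label{prop:cgo}
Let $a\neq0$ and $t\in\C$, and let $Y\in C^\infty(\ol B;\C^3)$ solve $\op Y=AY$. There are solutions $v_h\in\mathcal V$ such that
\begin{equation}\label{eq:grad}
 \nabla v_h=e^{x\cdot\zeta}\,\Gamma_h\big(G+O(h)\big)\Gamma_h^T,\qquad \zeta=a\Gamma_he_0(t),
\end{equation}
uniformly on $\ol\Omega$ as $h\to0$. Here, with $E_{ij}=E_{ij}(t)$,
\begin{equation}\label{eq:G}
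 G=a^2\phi E_{00}+asE_{10}+a(r+\phi')E_{20}+a\phi'E_{02}+s'E_{12}+(r+\phi')'E_{22}.
\end{equation}
\end{proposition}

\begin{proof}
Let $(W_0,\phi_0)=(se_1(t)+re_2,\phi)$. Since $(\mathcal R_0,\mathcal S_0)$ is surjective, we can choose smooth $(W_n,\phi_n)$, $n=1,\dots,12$, one after another so that
\[
 (\mathcal R_h,\mathcal S_h)\sum_{n=0}^{12}h^n(W_n,\phi_n)=O(h^{13})\quad\text{in }C^\infty(\ol B).
\]
Insert this sum into \eqref{eq:ansatz}. By \eqref{eq:scaled}, the resulting potentials satisfy $\mathcal P(w,\varphi)=-e^{x\cdot\zeta}F$ with $F=O(h^9)$ in $C^\infty(\ol B)$. Lemma \ref{lem:solv} gives $Z=O(h^9)$ in $L^2(B)$ such that $(w,\varphi)+e^{x\cdot\zeta}Z$ is annihilated by $\mathcal P$. By ellipticity, $Z$ is smooth in $B$.

Since $\zeta\cdot\zeta=0$, the equation for $Z$ has the form $\Delta Z=\mathcal P_{1,h}Z+O(h^9)$. Here $\mathcal P_{1,h}$ is a first order operator with coefficients $O(h^{-2})$ in $C^\infty(\ol B)$. Each use of the interior estimate for $\Delta$ thus gains one derivative and loses a factor $h^{-2}$. After four uses on nested balls we get $Z=O(h)$ in $H^4$ near $\ol\Omega$, and hence in $C^2(\ol\Omega)$.

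As $\Gamma_h^{-1}$ is bounded, we have found exact potentials of the form \eqref{eq:ansatz} with amplitudes $(W_0,\phi_0)+O(h)$ in $C^2(\ol\Omega)$. The solution given by Lemma \ref{lem:pot} is $v_h=e^{x\cdot\zeta}\Gamma_hV_h$, where $V_h=V+O(h)$ in $C^1(\ol\Omega)$ and
\[
 V=W_0+\mathcal D_0\phi=a\phi e_0(t)+se_1(t)+(r+\phi')e_2.
\]
One more differentiation gives \eqref{eq:grad} with $G=V\otimes k+V'\otimes e_2$. This is \eqref{eq:G}.
\end{proof}

\subsection{Choices of solutions}\label{sec:choices}
For $b\in\{2,3,\dots,14\}$ and $\tau,\sigma\in\C$ we will use three CGOs with parameters
\begin{equation}\label{eq:choice}
\begin{split}
 (a_1,a_2,a_3)&=\Big(-\frac2b,\ \frac2{b-1},\ -\frac2{b(b-1)}\Big),\\
 (t_1,t_2,t_3)&=(\tau,\ \tau+\sigma,\ \tau+b\sigma).
\end{split}
\end{equation}
They satisfy $\sum a_l=\sum a_lt_l=0$ and $\sum a_lt_l^2=-2\sigma^2$. Since $\Gamma_he_2=e_2$, the vectors $\zeta_l=a_l\Gamma_he_0(t_l)$ satisfy
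\begin{equation}\label{eq:sum}
 \zeta_1+\zeta_2+\zeta_3=\sigma^2e_2\qquad\text{for every }h.
\end{equation}
As $\tau$ and $\sigma$ vary, $(t_1,t_2,t_3)$ runs over the plane $\Pi_b=\{t_3-t_1=b(t_2-t_1)\}$. These thirteen planes are distinct.

\subsection{Calculus for the CGOs}
\begin{definition}
The \emph{degree} of $E_{ij}(t)$ is $i+j$. Let $Q$ be a trilinear form on $\C^{3\times3}$. For $0\leq N\leq12$, its \emph{component of degree $N$} is the trilinear form $Q_N$ defined as follows. On a triple of basis matrices $E_{ij}(0)$, it equals $Q$ if the three degrees add up to $N$, and it vanishes otherwise.
\end{definition}

\begin{lemma}\label{lem:degree}
We have $Q=\sum_{N=0}^{12}Q_N$, and the following hold.
\begin{enumerate}
\item[(a)] For all matrices $X_1,X_2,X_3$,
\[
 Q(\Gamma_hX_1\Gamma_h^T,\Gamma_hX_2\Gamma_h^T,\Gamma_hX_3\Gamma_h^T)=\sum_{N=0}^{12}h^{N-12}Q_N(X_1,X_2,X_3).
\]
\item[(b)] The function $Q_N(E_{i_1j_1}(t_1),E_{i_2j_2}(t_2),E_{i_3j_3}(t_3))$ is a homogeneous polynomial of degree $N-\sum_l(i_l+j_l)$ in $(t_1,t_2,t_3)$. It is zero if this number is negative.
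\item[(c)] If $Q$ vanishes whenever one argument is $I$, then so does each $Q_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\Gamma_hE_{ij}(0)\Gamma_h^T=h^{i+j-4}E_{ij}(0)$. By \eqref{eq:frame}, $e_i(t)$ is a linear combination, with constant coefficients, of the vectors $t^{n-i}e_n$ with $n\geq i$. This gives (b). Part (c) holds because $I=E_{02}(0)+E_{11}(0)+E_{20}(0)$ involves only degree $2$.
\end{proof}

Next we sort \eqref{eq:G} by degree. Define
\[
 H_0(t)=E_{00}(t),\qquad H_1(t)=E_{10}(t),\qquad H_2(t)=(1+c)E_{20}(t)+cE_{02}(t).
\]
Using \eqref{eq:transport} to eliminate all derivatives of $Y$, we can write
\begin{equation}\label{eq:Gn}
 G=\sum_{n=0}^2Y_nG_n(a,t),\qquad G_n(a,t)=a^{d_n}H_n(t)+\sum_{i+j>n}g_{nij}E_{ij}(t).
\end{equation}
Here $(d_0,d_1,d_2)=(2,1,1)$. The functions $g_{nij}\in C^\infty(\ol B)$ depend on $a$, but not on $t$ or $Y$.

\begin{lemma}\label{lem:span}
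The matrices $H_0(0),\dots,H_0(4),H_1(0),H_1(1),H_1(2)$ form a basis of the trace free matrices. If $\gamma>0$, then together with $H_2(0)$ they form a basis of $\C^{3\times3}$ at every point of $\ol B$.
\end{lemma}

\begin{proof}
The matrix $H_0(t)$ is symmetric and trace free. It is a quartic polynomial in $t$ whose five coefficients are nonzero and have distinct degrees. Hence any five of its values form a basis of the symmetric trace free matrices.

The matrix $H_1(t)$ is trace free, and its antisymmetric part is a nonzero constant multiple of
\[
 e_1(t)\wedge e_0(t)=e_1\wedge e_0+t\,e_0\wedge e_2+\tfrac12t^2\,e_1\wedge e_2.
\]
Any three values of this polynomial span the antisymmetric matrices. Finally, $\tr H_2(0)=1+2c=\gamma\mu$.
\end{proof}

\section{Asymptotic analysis of the integral identities}\label{sec:asym}

Let $Q$ be a finite measure on $\ol\Omega$, with values in the trilinear forms on $\M$, such that
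\begin{equation}\label{eq:orth}
 \int Q(\nabla v^1,\nabla v^2,\nabla v^3)=0\qquad\text{for all }v^1,v^2,v^3\in\mathcal V.
\end{equation}
If $\gamma\equiv0$, we extend $Q$ to all matrices by letting it vanish whenever one argument is $I$. We view the entries of $Q$ as distributions with compact support in $B$. Our goal is to show that $Q=0$.

Fix $N$, and fix $b$ as in Section \ref{sec:choices}. For $\alpha\in\{0,1,2\}^3$ put $|\alpha|=\alpha_1+\alpha_2+\alpha_3$. With the parameters \eqref{eq:choice}, define measures $F_\alpha^{i,\ell}$ by
\[
 F_\alpha=Q_N\big(G_{\alpha_1}(a_1,t_1),G_{\alpha_2}(a_2,t_2),G_{\alpha_3}(a_3,t_3)\big)
 =\sum_{i,\ell\geq0}\tau^i\sigma^\ell F_\alpha^{i,\ell}.
\]
By \eqref{eq:Gn} and Lemma \ref{lem:degree}(b),
\begin{equation}\label{eq:vanish}
 F_\alpha^{i,\ell}=0\qquad\text{if }i+\ell>N-|\alpha|.
\end{equation}
We call $F_\alpha^{i,\ell}$ a \emph{top coefficient} if $i+\ell=N-|\alpha|$. Up to a nonzero constant factor, the top coefficients of $F_\alpha$ are the coefficients of the restriction to $\Pi_b$ of the homogeneous polynomial
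\begin{equation}\label{eq:palpha}
 p_\alpha(t_1,t_2,t_3)=Q_N\big(H_{\alpha_1}(t_1),H_{\alpha_2}(t_2),H_{\alpha_3}(t_3)\big).
\end{equation}

Let $F^{i,\ell}$ be the vector with the $27$ entries $F_\alpha^{i,\ell}$, and set
\[
 \mathbf A=A\otimes I\otimes I+I\otimes A\otimes I+I\otimes I\otimes A,\qquad D=\op+\mathbf A^T.
\]
The two results of this section are as follows.

\begin{proposition}\label{prop:equations}
Assume \eqref{eq:orth}, and assume that $Q_{N'}=0$ for all $N'<N$. Then for every $b$, every $i\geq0$ and every $\kappa\in\{0,1\}$,
\begin{equation}\label{eq:system}
 \sum_{j\geq0}(-D)^jF^{i,2j+\kappa}=0\quad\text{in }B.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:vanishing}
If \eqref{eq:system} holds for all $b$, $i$ and $\kappa$, then $Q_N=0$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:equations}}
Let $Y^1,Y^2,Y^3$ be smooth solutions of $\op Y=AY$ on $\ol B$, and put $\mathbf Y=Y^1\otimes Y^2\otimes Y^3$. Let $\eta\in\C^3$ and $\tau\in\C$, and choose $\sigma$ with $\sigma^2=e_0\cdot\eta$. The function $e^{x\cdot(\eta-\sigma^2e_2)}$ is annihilated by $\op$, so its product with $Y^1$ also solves $\op Y=AY$.

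Apply Proposition \ref{prop:cgo} with the parameters \eqref{eq:choice} and the amplitudes
\[
 e^{x\cdot(\eta-\sigma^2e_2)}Y^1,\qquad Y^2,\qquad Y^3.
\]
Insert the three solutions into \eqref{eq:orth} and multiply by $h^{12-N}$. By \eqref{eq:sum}, the product of the three exponentials $e^{x\cdot\zeta_l}$ does not depend on $h$. By Lemma \ref{lem:degree}(a), the component $Q_{N'}$ comes with the factor $h^{N'-N}$. The components with $N'<N$ vanish by assumption. Letting $h\to0$ and using \eqref{eq:Gn}, we obtain
\[
 \sum_{i,\ell}\tau^i\sigma^\ell\int e^{x\cdot\eta}\,\mathbf Y\cdot F^{i,\ell}=0.
\]

For fixed $\eta$ this holds for all $\tau$ and for both square roots $\pm\sigma$. We may therefore separate the powers of $\tau$, and separate even from odd $\ell$. This gives
\[
 \sum_{j\geq0}(e_0\cdot\eta)^j\int e^{x\cdot\eta}\,\mathbf Y\cdot F^{i,2j+\kappa}=0,
\]
first when $e_0\cdot\eta\neq0$, and then for all $\eta$ by continuity. The left hand side is the Fourier--Laplace transform of the compactly supported distribution $\sum_j(-\op)^j(\mathbf Y\cdot F^{i,2j+\kappa})$. So this distribution vanishes.

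Since $\op\mathbf Y=\mathbf A\mathbf Y$, we have $\op(\mathbf Y\cdot F)=\mathbf Y\cdot DF$ for any vector of distributions $F$. Thus the left hand side of \eqref{eq:system} has zero dot product with $\mathbf Y$. Let each $Y^l$ run over the columns of the matrix $\Phi$ in Lemma \ref{lem:CR}(a). Then $\mathbf Y$ runs over the columns of the smooth invertible matrix $\Phi\otimes\Phi\otimes\Phi$, and \eqref{eq:system} follows. \qed

\subsection{Proof of Proposition \ref{prop:vanishing}}
We show that $\op^6Q_N$ can be expressed through lower $\op$-derivatives of $Q_N$.

For $n\geq0$, let $\mathcal M_n$ be the $C^\infty(\ol B)$-module generated by the distributions $\op^{n'}q$, where $0\leq n'\leq n$ and $q$ is an entry of $Q_N$. Put $\mathcal M_{-1}=\{0\}$. Then $\op\mathcal M_n\subset\mathcal M_{n+1}$, and every $F_\alpha^{i,\ell}$ lies in $\mathcal M_0$. Call $\psi\in\mathcal M_0$ \emph{good} if $\op^6\psi\in\mathcal M_5$. By the Leibniz rule, the good elements form a $C^\infty(\ol B)$-module.

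\subsubsection{The top coefficients are good}
We use induction on $|\alpha|$. Let $F_\alpha^{i,\ell}$ be a top coefficient, and write $\ell=2n+\kappa$ with $\kappa\in\{0,1\}$. Since $\ell\leq N\leq12$, we have $n\leq6$. Consider the $\alpha$ entry of \eqref{eq:system} for these $i$ and $\kappa$.

The entry $\mathbf A_{\beta\alpha}$ vanishes unless $\alpha$ and $\beta$ differ in at most one position, and in that case $|\beta|\geq|\alpha|-2$. In the expansion of $D^jF$, a term in which $n'$ derivatives fall on $F$ contains at most $j-n'$ factors equal to $\mathbf A^T$ or to one of its derivatives. Hence
\[
 (D^jF)_\alpha=\op^jF_\alpha+\sum_{n'<j}\ \sum_{|\beta|\geq|\alpha|-2(j-n')}g_{j,n',\alpha,\beta}\,\op^{n'}F_\beta
\]
with smooth coefficients. On the other hand, $i+2n+\kappa=N-|\alpha|$. So \eqref{eq:vanish} shows that $F_\beta^{i,2j+\kappa}=0$ unless $|\beta|\leq|\alpha|-2(j-n)$. Every nonzero term $\op^{n'}F_\beta^{i,2j+\kappa}$ in our equation therefore satisfies
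\[
 |\alpha|-2(j-n')\leq|\beta|\leq|\alpha|-2(j-n).
\]
It follows that $n'\leq n$.

The terms with $n'<n$ belong to $\mathcal M_{n-1}$. If $n'=n$, both inequalities are equalities, so $F_\beta^{i,2j+\kappa}$ is a top coefficient. For $j=n$ the only such term is $(-1)^n\op^nF_\alpha^{i,\ell}$. For $j>n$ we have $|\beta|<|\alpha|$, and the coefficient is good by the induction hypothesis. (There are no such terms when $|\alpha|=0$.) We conclude that
\[
 \op^nF_\alpha^{i,\ell}+\sum_\iota g_\iota\,\op^n\psi_\iota\in\mathcal M_{n-1},
\]
where the sum is finite, each $g_\iota$ is smooth and each $\psi_\iota$ is good. Applying $\op^{6-n}$ shows that $F_\alpha^{i,\ell}$ is good.

\subsubsection{The entries of $Q_N$ are good}
The polynomial $p_\alpha$ in \eqref{eq:palpha} has degree at most $12$. We have just shown that its restriction to each of the thirteen planes $\Pi_b$ has good coefficients. A scalar polynomial of degree at most $12$ that vanishes on thirteen distinct planes is zero. So restriction to these planes has a linear left inverse, and the coefficients of $p_\alpha$ are constant linear combinations of good elements. Hence $p_\alpha(t_1,t_2,t_3)$ is good for all $\alpha$ and all $t_1,t_2,t_3$.

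If $\gamma>0$, Lemma \ref{lem:span} expresses every constant matrix as a combination of nine matrices $H_n(t)$ with coefficients in $C^\infty(\ol B)$. If $\gamma\equiv0$, the same holds modulo multiples of $I$, and these do not contribute by Lemma \ref{lem:degree}(c). In both cases every entry of $Q_N$ is good.

\subsubsection{Conclusion}
Let $Z$ be the vector formed by all $\op^nq$, where $0\leq n\leq5$ and $q$ is an entry of $Q_N$. Since each $q$ is good, $\op Z=\tilde AZ$ for some matrix $\tilde A$ that is smooth on $\ol B$. The support of $Z$ is contained in $\ol\Omega$. Lemma \ref{lem:CR}(c) gives $Z=0$, and so $Q_N=0$. \qed

\subsection{Proof of Theorem \ref{thm:density}}
By the Hahn--Banach and Riesz theorems, it suffices to show that a finite measure $Q$ annihilating all the products is zero. For $m=3$, Propositions \ref{prop:equations} and \ref{prop:vanishing} give $Q_0=0$, $Q_1=0,\dots,Q_{12}=0$ in turn.

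The case $m=3$ implies that $\{\nabla v(x_0):v\in\mathcal V\}=\M$ for every $x_0\in\ol\Omega$. Thus there are solutions whose gradients form a basis of $\M$ at all points near $x_0$.

Now let $m>3$ and fix $v^4,\dots,v^m\in\mathcal V$. The case $m=3$ gives
\[
 Q(\cdot,\cdot,\cdot,\nabla v^4,\dots,\nabla v^m)=0.
\]
Letting $v^4,\dots,v^m$ run over the solutions just chosen shows that $Q=0$ near $x_0$. Since $x_0$ was arbitrary, $Q=0$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Step 1: First linearization}
We use the following result.

\begin{theorem}[\cite{OAI}]\label{thm:linear}
Let $\Omega\subset\R^3$ be a bounded connected domain with smooth boundary. For $j=1,2$, let $\lambda_j,\mu_j\in C^\infty(\ol\Omega)$ be real and satisfy \eqref{eq:pos}. If the two static Lam\'e systems have the same displacement-to-traction map on all of $\p\Omega$, then $\lambda_1=\lambda_2$ and $\mu_1=\mu_2$.
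\end{theorem}

By \eqref{eq:first}, the derivative of $\Lambda_{P_j}$ at $0$ is the displacement-to-traction map of $(\lambda_j,\mu_j)$. Theorem \ref{thm:linear} therefore gives \eqref{eq:concl} for $m=1$. This is our only use of \cite{OAI}.

\subsection{Step 2: Higher linearizations}
Suppose that $P_1-P_2=O(|H|^m)$ for some $m\geq2$. By Step 1 this holds for $m=2$. Let $T$ be as in Lemma \ref{lem:identity}. By that lemma, the $(m+1)$-linear form
\[
 (X_0,\dots,X_m)\mapsto T(x)(X_1,\dots,X_m):X_0
\]
integrates to zero against all products of $m+1\geq3$ gradients of solutions. Condition \eqref{eq:pos} implies that $\gamma=(\lambda+2\mu)^{-1}>0$. Thus Theorem \ref{thm:density} gives $T=0$, that is, $P_1-P_2=O(|H|^{m+1})$. Induction proves \eqref{eq:concl}.

If both laws are real analytic in $H$, they agree on the connected set $\mathcal U$ for each $x$. This proves Theorem \ref{thm:main}. \qed

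\begin{proof}[Proof of Corollary \ref{cor:hyper}]
A frame indifferent, isotropic law with a stress free reference configuration has the expansion \eqref{eq:adm}, see \cite[Section 3.8]{Cia}. Apply Theorem \ref{thm:main} on the connected set $\mathcal U=\{H:\det(I+H)>0\}$. It gives $\p_FW_1=\p_FW_2$. Both energies vanish at $F=I$, so they are equal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fluid}}
Consider \eqref{eq:fluid} for divergence free $u\in C^{2,1/2}(\ol\Omega)$, pressures $p\in C^{1,1/2}(\ol\Omega)/\R$, and boundary values with zero total flux. Its linearization at zero is the Dirichlet problem for the Stokes system. This problem is an isomorphism, by Korn's inequality and Schauder theory for the Stokes system. As in Proposition \ref{prop:wp}, we get unique small solutions that depend smoothly on the data.

Suppose that $S_1-S_2=O(|H|^m)$ for some $m\geq2$, which holds for $m=2$ by assumption. Put $T=D_H^m(S_1-S_2)(x,0)$. Let $v,v^0\in\mathcal V$ be real, where now $\gamma=0$. Let $u_j$ be the velocity for the law $S_j$ with boundary value $\eps v|_{\p\Omega}$, and set $z=u_1-u_2$ and
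\[
 \Sigma=S_1(x,\nabla u_1)-S_2(x,\nabla u_2)-u_1\otimes u_1+u_2\otimes u_2.
\]
The equations and the equality of the DN maps give $\int_\Omega\Sigma:\nabla\psi=0$ for all divergence free $\psi\in C^1(\ol\Omega;\R^3)$. The expansion \eqref{eq:Sigma} holds with $\mathbf CH=\mu(H+H^T)$ and with an additional error $O(|\eps||z|)$.

Both $z$ and $v^0$ are divergence free. Taking $\psi=z$ gives $\|z\|_{H^1}=O(|\eps|^m)$. If $\pi^0$ is the function associated with $v^0$ in \eqref{eq:lin}, then
\[
 \int_\Omega\mathbf C\nabla z:\nabla v^0=\int_\Omega z\cdot\nabla\pi^0=0.
\]
Taking $\psi=v^0$ and polarizing therefore gives \eqref{eq:identity}. By Theorem \ref{thm:density}, $T(X_1,\dots,X_m):X_0=0$ for all trace free $X_0,\dots,X_m$. The values of $T$ are trace free, so $T=0$. Induction on $m$ and analytic continuation in $H$ finish the proof. \qed

\appendix
\section{Proof of lemmas}

\begin{proof}[Proof of Lemma \ref{lem:solv}]
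We may assume that $J=I$. Let $\rho=\operatorname{Re}\zeta$ and $\theta=\rho\cdot x+M|x|^2/2$, where $M>0$. Write $e^\theta\Delta e^{-\theta}=L_++L_-$, where
\[
 L_+=\Delta+|\nabla\theta|^2,\qquad L_-=-2\nabla\theta\cdot\nabla-3M.
\]
These operators are symmetric and antisymmetric respectively, and $[L_+,L_-]=-4M\Delta+4M|\nabla\theta|^2$. Hence, for $\psi\in C_c^\infty(B)$ and with $L^2$ norms,
\[
 \|e^\theta\Delta(e^{-\theta}\psi)\|^2\geq4M\big(\|\nabla\psi\|^2+\||\nabla\theta|\psi\|^2\big).
\]
By the Poincar\'e inequality we also have
\[
 \|e^\theta\mathcal P_1^*(e^{-\theta}\psi)\|+\|\psi\|\leq C\big(\|\nabla\psi\|+\||\nabla\theta|\psi\|\big),
\]
with $C$ independent of $M$ and $\rho$. Fix $M$ so large that the first order term is absorbed. Since $e^{M|x|^2/2}$ is bounded above and below on $B$, we obtain
\[
 \|e^{\rho\cdot x}\psi\|\leq C\|e^{\rho\cdot x}\mathcal P^*\psi\|,\qquad \psi\in C_c^\infty(B),
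\]
uniformly in $\rho$. By the Hahn--Banach theorem, the equation $\mathcal PU=e^{x\cdot\zeta}F$ has a solution with $\|e^{-\rho\cdot x}U\|\leq C\|F\|$. Take $Z=e^{-x\cdot\zeta}U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pot}]
For any vector field $v$, the product rule gives
\[
 \dv(\mu\nabla v^T)=\nabla(\nabla\mu\cdot v+\mu\dv v)-(\nabla^2\mu)v-(\dv v)\nabla\mu.
\]
Apply this to $w$, and then to $\nabla\varphi$, whose gradient is symmetric. We get
\begin{align*}
 \mathcal Lw&=\mu\Delta w+(\nabla\mu\cdot\nabla)w+\nabla(\nabla\mu\cdot w-\mu\dv w)-(\nabla^2\mu)w-(\dv w)\nabla\mu,\\
 \mathcal L\nabla\varphi&=2\nabla(\nabla\mu\cdot\nabla\varphi)-2(\nabla^2\mu)\nabla\varphi-2\Delta\varphi\,\nabla\mu.
\end{align*}
For $v=w+\nabla\varphi$ it follows that $\mathcal Lv+\nabla\pi=\mathcal R$. By definition, $\dv v-\gamma\pi=\mathcal S$.
\end{proof}

\end{document}
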